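\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stable cones in the fractional one-phase problem]{Stable cones in the fractional one-phase problem: when three large eigenfunctions meet}
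\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fractional (or thin) one-phase free boundary problem has non-flat, strictly stable cones in $\R^7$, for every $s\in(0,1)$. Fern\'andez-Real and Ros-Oton have conjectured that stable cones are flat up to dimension six. Their threshold therefore cannot be raised for any $s$.

The examples are Lawson cones, with $O(m)\times O(k)$ symmetry. We also show that all Lawson cones are unstable in dimensions three to six, and that all are strictly stable from dimension eight on. Thus the critical dimension in this class is exactly seven, whatever the order of the operator.

Translations and rotations of a cone generate large eigenfunctions, which blow up on the free boundary. The main new ingredient is that the product of two of them, divided by a third, is a supersolution which satisfies the linearized free boundary condition exactly. No numerical computation is needed.
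\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, $n\ge3$ and $\Lambda>0$. The fractional one-phase problem asks for functions $u\ge0$ in $\R^n$ which are critical for the energy
\[
\cJ(u)=\|(-\Delta)^{s/2}u\|_{L^2}^2+\Lambda^2|\{u>0\}|.
\]
Write $\Omega=\{u>0\}$ and let $\delta$ be the distance to $\p\Omega$. Where $\p\Omega$ is smooth, criticality means
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^su=0&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,\\
\Gamma(1+s)\,u/\delta^s=\Lambda&\text{on }\p\Omega.
\end{cases}
\end{equation}
A solution which is homogeneous of degree $s$ is called a \emph{cone}. The flat cone is a multiple of $(x_1)_+^s$, and the other cones are the models for singular points of the free boundary.

\medskip

\noindent{\bf Problem and type of results.}
Fern\'andez-Real--Ros-Oton \cite{FR} ask for the first dimension in which non-flat stable cones appear. They conjecture that there are none for $n\le6$, and prove this for axially symmetric cones when $n\le5$. We settle the existence side of the question at the conjectured threshold, and the non-existence side for the standard symmetric candidates. For every $s\in(0,1)$ we show that:
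\begin{itemize}
\item there are strictly stable cones with an isolated singularity in $\R^7$, and in each higher dimension;
\item in dimensions $3\le n\le6$, every Lawson cone is unstable;
\item the axially symmetric result of \cite{FR} also holds for $n=6$.
\end{itemize}
See Theorem \ref{thm:main} and Proposition \ref{prop:axial}. The conjecture for cones without symmetry is not decided here, and we make no claim about minimality.

\medskip

\noindent{\bf Related work.}
The problem was introduced by Caffarelli--Roquejoffre--Sire \cite{CRS}. Minimizing cones are flat in the plane, see De Silva--Savin \cite{DS} and Engelstein--Kauranen--Prats--Sakellaris--Sire \cite{EKPSS}. The closest work to ours is \cite{FR}, where the stability condition is derived and expressed through the large solutions of Abatangelo \cite{A}. We know of no published example of a non-flat stable cone for $s<1$.

\medskip

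For $s=1$ the picture is much more complete. The axially symmetric cone is unstable for $n\le6$ by Caffarelli--Jerison--Kenig \cite{CJK}, and minimizing for $n=7$ by De Silva--Jerison \cite{DJ}. For cones with $O(m)\times O(k)$ symmetry, Hong \cite{Hong} found instability for $n\le 6$ by computation, and Firester--Tsiamis--Wang \cite{FTW} proved strict stability for $n\ge7$. Without symmetry, flatness is due to Jerison--Savin \cite{JS} for $n\le4$, and the recent preprint \cite{O} reaches $n\le6$ for minimizers. In the symmetric local case both the cone and its Jacobi fields are hypergeometric functions. For $s<1$ the cone is not explicit, and the Jacobi fields solve a singular problem in two variables.

\medskip

Lawson cones for the fractional perimeter were studied by D\'avila--del Pino--Wei \cite{DDW}; see \cite{P,DW,GQWZ} for recent progress. There the kernel in the stability inequality is explicit, while for \eqref{eq:main} it is built from the Green function of $\Omega$.

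\medskip

Our terminology comes from Chan--G\'omez-Castro--V\'azquez \cite{CGV}. They study \emph{large eigenfunctions}, that is, solutions of a nonlocal eigenvalue equation which blow up at the boundary. These exist at every regular value of the spectral parameter, and at an eigenvalue under an orthogonality condition. They lie outside the energy space, and the idea of \cite{CGV} is to carry out the $L^2$-theory on the test function instead. Section \ref{sec:large} explains how similar functions arise here. We do not need the theorems of \cite{CGV} themselves.

\section{Preliminaries, definitions and statement of results}

\subsection{The notion of stability}

A cone has infinite energy. However, if $v=u$ outside a compact set, then $\cJ(v)-\cJ(u)$ is defined by subtracting the integrands, with the seminorm written as a double integral. Following \cite{FR}, we use domain variations.

\begin{defn}[Stable cones]
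Let $u$ be a cone such that $\Sigma=\p\Omega\setminus\{0\}$ is smooth, with unit normal $\bn$. For $\Psi\in C_c^\infty(\R^n;\R^n)$ let
\[
\cJ''(\Psi)=\frac{d^2}{d\eps^2}\Big|_{\eps=0}\Big(\cJ\big(u\circ(\mathrm{id}+\eps\Psi)\big)-\cJ(u)\Big).
\]
The cone is \emph{stable} if $\cJ''(\Psi)\ge0$ for all $\Psi$. It is \emph{strictly stable} if there is $\kappa>0$ such that, for all $\Psi$,
\[
\cJ''(\Psi)\ge\kappa\int_\Sigma\frac{(\Psi\cdot\bn)^2}{|x|}\,d\cH^{n-1}.
\]
\end{defn}

\subsection{Lawson cones}

Let $n=m+k$ with integers $m,k\ge1$. Write $x=(x',x'')\in\R^m\times\R^k$, $\rho=|x'|$ and $\zeta=|x''|$.

\begin{prop}[Existence-uniqueness]\label{prop:exist}
There is exactly one $c\in(0,1)$ for which
\[
\Omega=\{\rho^2>c|x|^2\}
\]
is the positivity set of a cone. This cone is unique and $O(m)\times O(k)$-invariant.
\end{prop}

We call it the \emph{Lawson cone} $u_{m,k}$. The order of $m$ and $k$ matters. Our main result is the following.

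\begin{thm}[The critical dimension]\label{thm:main}
Let $s\in(0,1)$ and $n=m+k\ge3$.
\begin{enumerate}
\item If $n=7$ and $m\in\{3,4,5\}$, then $u_{m,k}$ is strictly stable.
\item If $n\ge8$, then $u_{m,k}$ is strictly stable.
\item If $n\le6$, then $u_{m,k}$ is not stable.
\end{enumerate}
In particular, $\R^n$ carries a stable Lawson cone if and only if $n\ge7$.
\end{thm}

We also record the case $n=6$ of the axially symmetric problem. It is left open in \cite{FR}, but follows quickly from an inequality proved there.

\begin{prop}[Axial symmetry]\label{prop:axial}
Let $s\in(0,1)$. Every axially symmetric stable cone in $\R^6$, in the sense of \cite{FR}, is one-dimensional.
\end{prop}

\subsection{Large eigenfunctions}\label{sec:large}

Let $\bH=\R^n\times(0,+\infty)$, $X=(x,y)$, $R=|X|$, and
\[
a=1-2s,\qquad L=y^{-a}\dv(y^a\nabla\,\cdot\,).
\]
Let $U$ be the Caffarelli--Silvestre extension \cite{CS} of $u_{m,k}$, so that $LU=0$. An $L$-harmonic function of degree $\gamma$ solves an eigenvalue equation on the half-sphere, with parameter $\lambda=\gamma(\gamma+n-2s)$. We impose the Dirichlet condition outside $\Omega$ and the Neumann condition on $\Omega$. Then $U$ is the first eigenfunction.

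Infinitesimal translations and rotations of $U$ blow up like $\delta^{s-1}$ at $\Sigma$, so they are large eigenfunctions. Translations have degree $s-1$ and correspond to a regular value of $\lambda$. Rotations have degree $s$ and sit at the first eigenvalue, with a boundary datum of zero mean. This is the orthogonal case in the Fredholm alternative of \cite{CGV}. Removing the spherical harmonics in $x'/\rho$ and $x''/\zeta$, which carry the orthogonality, we are left with three non-negative functions
\begin{equation}\label{eq:V}
V_1=\p_\rho U,\qquad V_2=-\p_\zeta U,\qquad V_3=\zeta V_1+\rho V_2.
\end{equation}
Since $V_1x_i'/\rho$, $V_2x_j''/\zeta$ and $V_3x_i'x_j''/(\rho\zeta)$ are $L$-harmonic, we have, for $\rho\zeta\neq0$,
\begin{equation}\label{eq:LV}
LV_1=\frac{m-1}{\rho^2}V_1,\quad LV_2=\frac{k-1}{\zeta^2}V_2,\quad
LV_3=\Big(\frac{m-1}{\rho^2}+\frac{k-1}{\zeta^2}\Big)V_3.
\end{equation}

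Stability is governed by the large eigenfunction of degree $s-n/2$, for which no formula is available. Our substitute for it is
\begin{equation}\label{eq:W}
W=R^{2-n/2}\,\frac{V_1V_2}{V_3}.
\end{equation}
The singular potentials in \eqref{eq:LV} cancel in this quotient, and the boundary condition common to the three factors is preserved.

\begin{thm}[A large supersolution]\label{thm:super}
In cases (1) and (2) of Theorem \ref{thm:main} there is $\kappa>0$ such that $-R^2LW\ge\kappa W$ in $\bH$. In case (1) one can take $\kappa=1/85$, for all $s\in(0,1)$.
\end{thm}

\begin{thm}[A large subsolution]\label{thm:sub}
Let $3\le n\le6$. There is a non-trivial combination $G$ of $V_1$ and $V_2$, with constant non-negative coefficients, such that
\[
R^2LG\ge(n-2)G\quad\text{in }\bH\cap\{\rho\zeta\ne0\},
\]
with strict inequality on an open set. One can take $G=V_1$ if $k=1$, and $G=V_2$ if $m=1$.
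\end{thm}

Neither $W$ nor the variation $F=\Psi\cdot\nabla U$ has finite energy near $\Sigma$. The quotient $\eta=F/W$, however, is Lipschitz, and we transfer the second variation to this test function. Theorem \ref{thm:main} then follows. Both devices behind this step are classical: positive supersolutions yield stability \cite{FS}, and multiples of derivatives of the solution are good test functions \cite{CC,FR}.

\subsection{Notations and organization}

\begin{itemize}
\item We identify $\R^n$ with $\p\bH$, and $\delta(X)$ is the distance from $X$ to $\p\Omega$.
\item $p=\rho^2/R^2$ and $q=\zeta^2/R^2$, so that $p+q\le1$.
\item $\cT$ is the space of Lipschitz functions with compact support in $\overline\bH\setminus\{0\}$.
\item A vector field is \emph{horizontal} if it takes values in $\R^n\times\{0\}$.
\item Integrals with no indicated domain are over $\bH$.
\end{itemize}

In Section \ref{sec:cones} we construct the cones and estimate their profiles. Section \ref{sec:linear} contains the linear theory. Theorems \ref{thm:super} and \ref{thm:sub} are proved in Sections \ref{sec:stable} and \ref{sec:unstable}, together with the corresponding parts of Theorem \ref{thm:main}.

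\section{Estimates for the cones}\label{sec:cones}

\subsection{Separation of variables}

Fix $c\in(0,1)$. We use the classical sphero-conal coordinates \cite{Hob} in the variables $(\rho,\zeta,y)$. They are $R$ and the numbers $0\le\mu\le c\le\nu\le1$ defined by the polynomial identity
\begin{equation}\label{eq:poly}
\rho^2(t-1)(t-c)+\zeta^2t(t-c)+y^2t(t-1)=R^2(t-\mu)(t-\nu).
\end{equation}
Equivalently,
\begin{equation}\label{eq:pq}
p=\frac{\mu\nu}{c},\qquad q=\frac{(1-\mu)(1-\nu)}{1-c},\qquad
\frac{y^2}{R^2}=\frac{(c-\mu)(\nu-c)}{c(1-c)}.
\end{equation}
Thus $\Omega=\{\mu=c<\nu\}$, $\R^n\setminus\overline\Omega=\{\mu<c=\nu\}$ and $\Sigma=\{\mu=\nu\}$. Away from $\p\Omega$ the roots are simple, hence smooth functions of $(x,y^2)$. Near $\Sigma$ we have $\nu-\mu\asymp\delta/R$.

Put
\[
\theta=\frac{\nu-c}{\nu-\mu}\in[0,1].
\]
Differentiating \eqref{eq:poly}, we find
\begin{equation}\label{eq:dmu}
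\begin{aligned}
R^2\p_\rho\nu&=2\rho(1-\nu)\theta,& R^2\p_\rho\mu&=2\rho(1-\mu)(1-\theta),\\
R^2\p_\zeta\nu&=-2\zeta\nu\theta,& R^2\p_\zeta\mu&=-2\zeta\mu(1-\theta),\\
R^2|\nabla\nu|^2&=4\nu(1-\nu)\theta,\qquad& R^2|\nabla\mu|^2&=4\mu(1-\mu)(1-\theta).
\end{aligned}
\end{equation}
In particular $\mu$ and $\nu$ are locally Lipschitz away from the origin. The coordinates are orthogonal, and
\begin{equation}\label{eq:L}
L\big(R^\gamma g(\mu,\nu)\big)=R^{\gamma-2}\Big(\gamma(\gamma+n-2s)g+\frac{4}{\nu-\mu}(\cD_\nu-\cD_\mu)g\Big),
\end{equation}
where
\[
\cD_t=t(1-t)(t-c)\Big[\p_t^2+\Big(\frac{m}{2t}-\frac{k}{2(1-t)}+\frac{1-s}{t-c}\Big)\p_t\Big].
\]

We look for the extension in the form
\begin{equation}\label{eq:U}
U=R^sf_-(\mu)\,(\nu-c)^sf_+(\nu).
\end{equation}
By \eqref{eq:L}, $LU=0$ if $f_-$ and $(t-c)^sf_+$ both solve
\begin{equation}\label{eq:heun}
\cD_tH+\tfrac s4\big((n-s)t+b-m\big)H=0
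\end{equation}
with the same constant $b$. With $w_\pm=t^{m/2-1}(1-t)^{k/2-1}|t-c|^{\pm s}$, this reads
\[
-\frac1{w_\pm}\big(w_\pm\,t(1-t)|t-c|\,f_\pm'\big)'+\frac s4\big((n\pm s)t-m\big)f_\pm=\pm\frac{sb}4f_\pm,
\]
on $(c,1)$ for $f_+$ and on $(0,c)$ for $f_-$.

These are Sturm--Liouville problems of Jacobi type. We take $f_\pm$ to be their first eigenfunctions, with natural boundary conditions. The endpoints are regular singular points, at which these conditions select the Frobenius exponent zero. Hence $f_\pm$ are analytic and positive on the closed intervals. The first eigenvalues determine two values $b_\pm(c)$ of $b$. They are continuous in $c$, as one sees by rescaling the Rayleigh quotients to a fixed interval. We have to arrange $b_+(c)=b_-(c)$.

Define the \emph{profiles}
\[
\chi_\pm(t)=1\pm\frac2s\,(t-c)\frac{f_\pm'(t)}{f_\pm(t)},
\]
and, for $0<|\sigma|<1$, the Riccati operator
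\[
B[\chi]=\sigma t+(nt-m)\chi-t(1-t)\Big(2\chi'+\sigma\frac{\chi^2-1}{t-c}\Big).
\]
Substituting $(t-c)H'/H=\frac s2(1\pm\chi_\pm)$ in \eqref{eq:heun}, we see that both profiles are solutions of
\begin{equation}\label{eq:ric}
B[\chi]=b\quad\text{on }(c,1],\qquad \chi\in C^1([c,1]),\qquad\chi(c)=1,
\end{equation}
in the following sense. The function $\chi_+$ solves \eqref{eq:ric} with $\sigma=s$. The function $\chi_-(1-t)$ solves it after the \emph{reflection} of parameters
\begin{equation}\label{eq:refl}
(\sigma,m,k,c,b)\longmapsto(-s,\,k,\,m,\,1-c,\,b-s).
\end{equation}
Note that \eqref{eq:ric} at $t=1$ gives $b=\sigma+k\chi(1)$.

\subsection{Comparison for the Riccati equation}

\begin{lem}[One-sided estimates]\label{lem:ric}
Let $0<|\sigma|<1$ and let $\chi$ solve \eqref{eq:ric}.
\begin{enumerate}
\item We have $\chi\le1$ and $\sigma+(n-1)c-m+1<b<\sigma+k\sqrt c$.
\item If $\sigma>0$, then $b>\sigma$. If $b>0$, then $\chi$ is positive and non-increasing.
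\item If $m<2+\sigma$, then $\chi\ge c/t$. If $m>2+\sigma$ and $b>0$, then
\begin{gather*}
2+2\sigma-m+(n-2-\sigma)c<b<\sigma+kc,\\
t\chi'\le-\chi,\qquad
\frac tc\le\frac1{\chi(t)}\le1+\Big(\frac1{\chi(1)}-1\Big)\frac{t-c}{1-c}.
\end{gather*}
\item Let $b>0$, $c<z<\xi<1$ and $(\xi-z)\chi(\xi)=z-c$. Suppose that either $(1-z)\chi(1)\ge z-c$, or else $\sigma>0$ and $(n-1)c\ge m-2$. Then $(t-z)\chi(t)-(z-c)$ is non-positive on $[c,\xi]$ and non-negative on $[\xi,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
For any comparison function $\psi$,
\begin{equation}\label{eq:comp}
\big(w(\chi-\psi)\big)'=\frac{w\,(B[\psi]-b)}{2t(1-t)},\qquad
w=t^{\frac m2}(1-t)^{\frac k2}\exp\int\frac{\sigma(\chi+\psi)}{2(t-c)}\,dt.
\end{equation}
The function $w(\chi-\psi)$ vanishes at $t=1$. If $\psi\in C^1([c,1])$ and $\psi(c)=1$, it is $O((t-c)^{1+\sigma})$, so it vanishes at $c$ too. This gives two rules.
\begin{itemize}
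\item[(C1)] If $\psi(c)=1$ and $B[\psi]$ is strictly increasing, then $B[\psi](c)<b<B[\psi](1)$ and $\chi<\psi$ on $(c,1]$. If $B[\psi]$ is strictly decreasing, all inequalities are reversed.
\item[(C2)] If $\psi(c)\le1$ and $\{B[\psi]<b\}$ is an interval, then there are no $t_1<t_2<1$ with $(\chi-\psi)(t_1)<0<(\chi-\psi)(t_2)$.
\end{itemize}
Indeed, in the first case of (C1) the function $w(\chi-\psi)$ must first decrease and then increase. In (C2), such points would force $B[\psi]-b$ to take the signs $-,+,-$ in this order.

\smallskip
(1) Apply (C1) to $\psi=\sqrt{c/t}$, for which $B[\psi]=\sigma+((n-1)t-m+1)\sqrt{c/t}$.

\smallskip
(2) We have $B[0]=\sigma t(1-c)/(t-c)$. Let $\sigma>0$. Then $w\chi$ vanishes at both ends, and $B[0]$ decreases strictly to $\sigma$. Hence $b>\sigma$ and $\chi>0$. If $\sigma<0<b$, then $w\chi$ decreases strictly to zero, so again $\chi>0$.

For a constant $A\in(0,1)$,
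\[
B[A]=\mathrm{const}+(nA+\sigma A^2)t+\frac{\sigma(1-A^2)c(1-c)}{t-c}.
\]
This is convex if $\sigma>0$ and increasing if $\sigma<0$. By (C2), $\chi$ crosses no level $A$ upwards, so it is non-increasing.

\smallskip
(3) We compute
\[
B[c/t]=\sigma+(n-2-\sigma)c+(2+\sigma-m)c/t.
\]
Thus (C1) gives the first claim. For $m>2+\sigma$ it gives the bounds on $b$, and $\chi<c/t$ on $(c,1]$.

More generally, let $z\in(0,1)\setminus\{c\}$, $A=|z-c|$ and $\psi_z=A/(t-z)$. Then
\begin{equation}\label{eq:Bz}
B[\psi_z]=\mathrm{const}+\frac{C_2}{(t-z)^2}+\frac{C_1}{t-z},
\end{equation}
where, with $A'=2A+\sigma(c-z)>0$,
\[
C_2=A'z(1-z)>0,\qquad C_1=(nz-m)A+A'(1-2z)+\sigma z(1-z).
\]
So $B[\psi_z]$ is a strictly convex function of $1/(t-z)$. For $z<c$ we have $1/\psi_z=1+(t-c)/A$, where $A\in(0,c)$ is arbitrary.

Let $g=1/\chi$ and $K=(g-1)/(t-c)$. We know that $K>1/c$. By (C2) applied to $\psi_z$, the function $K$ crosses no level $1/A$ downwards, so it is non-decreasing. This gives the upper bound on $g$. It also gives $g'\ge K$, whence $tg'\ge tK=g-1+cK\ge g$.

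\smallskip
(4) The claim is clear on $[c,z]$. On $(z,1)$ we use $\psi_z$, and note that $B[\psi_z]\to+\infty$ as $t\searrow z$. Under the first hypothesis, $B[\psi_z](1)=\sigma+k\psi_z(1)\le b$. Under the second,
\[
\frac{2C_2}{1-z}+C_1=A(2-\sigma+nz-m)+\sigma z(1-z)\ge A\big(2-m+(n-\sigma)z\big)>0,
\]
so $B[\psi_z]$ is strictly decreasing. In both cases \eqref{eq:Bz} shows that $B[\psi_z]-b$ changes sign at most once, from $+$ to $-$. Hence $w(\chi-\psi_z)$ first increases and then decreases. As it vanishes at $\xi$ and at $1$, it has the sign of $t-\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
By Lemma \ref{lem:ric} (1) and \eqref{eq:refl},
\[
s+(n-1)c-m+1<b_+(c)<s+k\sqrt c,\qquad m-(n-1)c<b_-(c)<m\sqrt{1-c}.
\]
So $b_+<b_-$ for $c$ near $0$, and $b_+>b_-$ for $c$ near $1$. Choose $c$ with $b_+=b_-=:b$.

The function \eqref{eq:U} is then $L$-harmonic and homogeneous of degree $s<2s$, so it is the extension of its trace $u$. Near $\Omega$ it is smooth in $(x,y^2)$, hence $(-\Delta)^su=0$ there. The quotient $u/\delta^s$ is a positive constant on $\Sigma$, so a multiple of $u$ solves \eqref{eq:main}. We normalize $f_\pm$ accordingly.

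For uniqueness we use the following known facts \cite{BB,TTV}. A homogeneous continuous function which is positive and $s$-harmonic in an open cone, and zero outside, is unique up to a factor. Its degree decreases strictly when the cone is enlarged by a set of positive measure.
\end{proof}

From now on $c$ and $b$ have these values.

\begin{cor}[Estimates for the profiles]\label{cor:prof}
The functions $\chi_\pm$ take values in $(0,1]$ and are non-increasing in $|t-c|$. Moreover,
\begin{equation}\label{eq:b}
b=s+k\chi_+(1)=m\chi_-(0)>m-(n-1)c.
\end{equation}
\begin{enumerate}
\item If $m\le2$, then $\chi_+\ge c/t$. If $m\ge3$, then
\begin{gather*}
2+2s-m+(n-2-s)c<b<s+kc,\\
t\chi_+'\le-\chi_+,\qquad
\frac tc\le\frac1{\chi_+}\le1+\Big(\frac1{\chi_+(1)}-1\Big)\frac{t-c}{1-c}.
\end{gather*}
\item If $k\ge2$, then
\begin{gather*}
m-(n-2+s)c<b<m(1-c),\\
(1-t)\chi_-'\ge\chi_-,\qquad
\frac{1-t}{1-c}\le\frac1{\chi_-}\le1+\Big(\frac1{\chi_-(0)}-1\Big)\frac{c-t}{c}.
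\end{gather*}
\item If $m\ge3$ and $k\ge2$, then $\chi_\pm>1/(n-2)$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $b>s$ by Lemma \ref{lem:ric} (2), the lemma applies in full both before and after the reflection \eqref{eq:refl}. Only (3) needs a proof. Eliminating $c$ between the lower bounds for $b$ in (1) and (2), we get
\[
b>1+s-\frac{s(m-1-s)}{n-2}.
\]
Thus $b>1$, and $\chi_-(0)>1/m\ge1/(n-2)$. Also
\[
m-2-s(m-1-s)=(1-s)(m-2-s)>0.
\]
Hence $k\chi_+(1)=b-s>1-\frac{m-2}{n-2}=\frac k{n-2}$.
\end{proof}

\subsection{The three large eigenfunctions}

We abbreviate $\chi_+=\chi_+(\nu)$ and $\chi_-=\chi_-(\mu)$, and set
\[
\omega=\frac{\chi_+}{\chi_++\chi_-},\qquad T=\omega\nu+(1-\omega)\mu,\qquad
S=\frac{sU}{R^2}\,\frac{\chi_++\chi_-}{\nu-\mu}.
\]
The function $T$ is smooth on the closed rectangle $[0,c]\times[c,1]$, with values in $(0,1)$. From \eqref{eq:U} and \eqref{eq:dmu},
\begin{equation}\label{eq:VS}
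V_1=\rho(1-T)S,\quad V_2=\zeta TS,\quad V_3=\rho\zeta S,\quad W=R^{2-n/2}\,T(1-T)S.
\end{equation}
So $W$ is smooth and positive in all of $\bH$, including the set $\{\rho\zeta=0\}$. It is a smooth function of $(x,y^2)$ near $\Omega$, and $y^{2s}$ times such a function near $\R^n\setminus\overline\Omega$.

Near a point of $\Sigma$, take polar coordinates $(\delta,\phi)$ in the normal half-planes, with $\phi=0$ on $\Omega$. Then
\[
W\asymp\delta^{s-1}\cos^{2s}(\phi/2),\qquad |\nabla W|\le C\delta^{s-2}\cos^{2s-1}(\phi/2).
\]
Therefore, for compact sets $K\subset\overline\bH\setminus\{0\}$,
\begin{equation}\label{eq:tube}
\int_{K\cap\{\delta<r\}}y^a\big(W^2+\delta^2|\nabla W|^2\big)\le C(K)\,r.
\end{equation}

By \eqref{eq:VS}, the horizontal field
\begin{equation}\label{eq:Z}
Z=\frac{\nabla_xU}{W}=R^{n/2-2}\Big(\frac{x'}{T},-\frac{x''}{1-T}\Big)
\end{equation}
is locally Lipschitz away from the origin, and non-zero for $x\ne0$. On $\Sigma$ it is normal to $\Sigma$, with length $|x|^{n/2-1}/\sqrt{c(1-c)}$.

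Finally,
\begin{equation}\label{eq:dT}
T_\nu=\omega\Big(1+(\nu-T)\frac{\chi_+'}{\chi_+}\Big),\qquad
T_\mu=(1-\omega)\Big(1-(T-\mu)\frac{\chi_-'}{\chi_-}\Big).
\end{equation}
We introduce
\[
\alpha_+=\frac{2\nu T_\nu}{T},\quad\beta_+=\frac{2(1-\nu)T_\nu}{1-T},\quad
\alpha_-=\frac{2\mu T_\mu}{T},\quad\beta_-=\frac{2(1-\mu)T_\mu}{1-T}.
\]
By \eqref{eq:pq},
\begin{equation}\label{eq:logs}
\begin{aligned}
\p_\nu\log\frac T\rho&=\frac{\alpha_+-1}{2\nu},\qquad&\p_\nu\log\frac{1-T}\zeta&=\frac{1-\beta_+}{2(1-\nu)},\\
\p_\mu\log\frac T\rho&=\frac{\alpha_--1}{2\mu},&\p_\mu\log\frac{1-T}\zeta&=\frac{1-\beta_-}{2(1-\mu)}.
\end{aligned}
\end{equation}
On $\Sigma$ we have $\omega=\frac12$ and $\alpha_\pm=\beta_\pm=1$. Thus all four derivatives in \eqref{eq:logs} are $O(\delta)$ near $\Sigma$. This is the sense in which $V_1$, $V_2$ and $W$ satisfy the same boundary condition.

\section{Linear theory}\label{sec:linear}

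For $\eta\in\cT$ define
\[
Q(\eta)=\int y^a\big(W^2|\nabla\eta|^2-\eta^2\,W\,LW\big).
\]
The integral converges by \eqref{eq:tube} and the next lemma.

\subsection{Integration-by-parts formulae}

\begin{lem}[The equation for $W$]\label{lem:LW}
Let $N_\pm=(\alpha_\pm-1)(1-\beta_\pm)$ and $\cN=\theta N_++(1-\theta)N_-$. Then
\begin{equation}\label{eq:LW}
-\frac{R^2LW}{W}=\frac{(n-4)^2}{4}-2-2\cN\quad\text{in }\bH.
\end{equation}
\end{lem}

\begin{proof}
By continuity we may assume $\rho\zeta\neq0$. Let $W_0=V_1V_2/V_3$. The potentials in \eqref{eq:LV} cancel, and we are left with
\[
\frac{LW_0}{W_0}=2\,\nabla\log\frac{V_1}{V_3}\cdot\nabla\log\frac{V_2}{V_3}
=2\,\nabla\log\frac{1-T}{\zeta}\cdot\nabla\log\frac T\rho .
\]
Both quotients have degree $-1$, so the radial derivatives contribute $2/R^2$. By \eqref{eq:logs} and \eqref{eq:dmu}, the angular derivatives contribute $2\cN/R^2$. By \eqref{eq:L}, changing the degree from $s-2$ to $s-n/2$ subtracts $(n-4)^2/(4R^2)$.
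\end{proof}

\begin{lem}[Change of large eigenfunction]\label{lem:parts}
Let $G=\p_eU$ with $e\in\R^m\times\{0\}$, or let $G$ be a linear combination of $V_1$ (allowed if $m\ge2$) and $V_2$ (allowed if $k\ge2$). Then
\[
Q(\vartheta G/W)=\int y^a\big(G^2|\nabla\vartheta|^2-\vartheta^2\,G\,LG\big)\qquad\text{for all }\vartheta\in\cT.
\]
\end{lem}

\begin{proof}
The quotient $h=G/W$ is $R^{n/2-2}$ times a combination of $(e\cdot x)/T$, $\rho/T$ and $\zeta/(1-T)$. So it is locally Lipschitz. Near $\Sigma$ we have $\nabla h\cdot\nabla\delta=O(\delta)$. This follows from \eqref{eq:logs}, from $\nabla R\cdot\nabla\delta=\delta/R$, and from $\nabla\big((e\cdot x)/\rho\big)\cdot\nabla\delta=0$. Now
\[
Q(\vartheta h)=\int y^a\big(G^2|\nabla\vartheta|^2+W^2\nabla h\cdot\nabla(\vartheta^2h)-\vartheta^2h^2\,W\,LW\big).
\]
We integrate the middle term by parts, using
\[
\dv(y^aW^2\nabla h)=y^a(W\,LG-G\,LW).
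\]
There is no flux through $\R^n\setminus\p\Omega$, since $\p_yh=O(y)$ there. There is none through the sets $\{\rho=0\}$ or $\{\zeta=0\}$: whenever $h$ is not smooth across one of them, that set has codimension at least two. Finally, a cut-off in $\{r<\delta<2r\}$ produces an error $O(r)$, by \eqref{eq:tube} and the bound on $\nabla h\cdot\nabla\delta$.
\end{proof}

\subsection{Transfer to the test function}

We need a criterion which is sufficient for stability as well as necessary, so we derive it directly. Compare with the stability conditions in \cite{FR}.

\begin{prop}[Stability criterion]\label{prop:crit}
Let $n\ge3$.
\begin{enumerate}
\item If $-R^2LW\ge\kappa W$ in $\bH$ for some $\kappa>0$, then $u_{m,k}$ is strictly stable.
\item If $Q(\eta)<0$ for some $\eta\in\cT$, then $u_{m,k}$ is not stable.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the Hessian.} Let $d_s>0$ be the constant for which $\|(-\Delta)^{s/2}v\|_{L^2}^2$ is the infimum of $d_s\int y^a|\nabla V|^2$ over the extensions $V$ of $v$. Call $(\Psi,\varphi)$ a \emph{pair} if both entries have compact support in $\overline\bH$, the field $\Psi$ is Lipschitz and horizontal, and $\varphi\in H^1(\bH;y^a)$ has zero trace outside $\Omega$. For small $\Psi$, let $\Phi=\mathrm{id}+\Psi$ and
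\[
\cE(\Psi,\varphi)=\int y^a\Big(\big|\nabla\big((U+\varphi)\circ\Phi^{-1}\big)\big|^2-|\nabla U|^2\Big)
+\frac{\Lambda^2}{d_s}\int_\Omega(\det D\Phi-1)\,dx.
\]
After a change of variables, $\cE$ is quadratic and coercive in $\varphi$, with coefficients analytic in $D\Psi$.

The origin is a critical point of $\cE$. The derivative in $\varphi$ vanishes because $LU=0$ and $y^a\p_yU=0$ on $\Omega$. The derivative in $\Psi$ is the first variation of \cite{CRS} and \cite[Section 2]{FR}, a multiple of $\int_\Sigma(\Gamma(1+s)^2(u/\delta^s)^2-\Lambda^2)\,\Psi\cdot\bn=0$.

Hence $\cE(\eps\Psi,\eps\varphi)=\eps^2\cQ(\Psi,\varphi)+O(\eps^3)$. With
\[
M=D\Psi,\qquad J=\tfrac12\big((\tr M)^2-\tr M^2\big),\qquad P=\nabla\varphi-M^{t}\nabla U,
\]
the quadratic form is
\begin{equation}\label{eq:hess}
\cQ(\Psi,\varphi)=\int y^a\Big(|P|^2+2P\cdot\big((\tr M)\nabla U-M\nabla U\big)+J|\nabla U|^2\Big)+\frac{\Lambda^2}{d_s}\int_\Omega J\,dx.
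\end{equation}
Extend a field $\Psi\in C_c^\infty(\R^n;\R^n)$ smoothly and horizontally, with compact support. Minimizing over extensions, we obtain
\begin{equation}\label{eq:inf}
\cJ''(\Psi)=2d_s\inf\{\cQ(\Psi,\varphi):\varphi\in C_c^\infty(\bH)\}.
\end{equation}
Here criticality makes it irrelevant whether one composes with $\mathrm{id}+\eps\Psi$ or with its inverse.

The form \eqref{eq:hess} is continuous under $H^1(\bH;y^a)$-convergence of $\varphi$, together with bounded convergence of $D\Psi$ a.e.\ in $\bH$ and of $D_x\Psi$ a.e.\ in $\R^n$, on a fixed compact set. Cutting off $\Psi$ in $\{R<r\}$ changes it by $O(r^{n-2})$. So we may work with pairs supported away from the origin.

\smallskip
\emph{Step 2: null directions.} Let $\Theta$ be a smooth horizontal field, compactly supported away from the origin and tangent to $\Sigma$. Its flow $\Theta_\eps$ preserves $y$ and $\Omega$. We have $\Theta\cdot\nabla U=(\Theta\cdot Z)W$, and $\Theta\cdot Z\in\cT$ vanishes on $\Sigma$. So $(\Theta,\Theta\cdot\nabla U)$ is a pair, by \eqref{eq:tube}.

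The value of $\cE$ does not change when $\Phi$ and $U+\varphi$ are both composed on the right with $\Theta_\eps$. Therefore, for every pair with $\Psi$ smooth,
\[
D\cE\big(\Theta_\eps-\mathrm{id},\,U\circ\Theta_\eps-U\big)\,[\Psi\circ\Theta_\eps,\varphi\circ\Theta_\eps]=D\cE(0,0)[\Psi,\varphi]=0.
\]
Dividing by $\eps$ and letting $\eps\to0$, we see that $(\Theta,\Theta\cdot\nabla U)$ lies in the kernel of the bilinear form of $\cQ$.

By the continuity noted in Step 1, this remains true when $\Psi$ and $\Theta$ are only Lipschitz. To approximate $\Theta$, write it locally in a smooth frame adapted to $\Sigma$. Cut off near $\Sigma$ the normal component, which is $O(\delta)$, and then mollify all components. The functions $\Theta\cdot\nabla U$ converge in $H^1(\bH;y^a)$ by \eqref{eq:tube} and dominated convergence.

\smallskip
\emph{Step 3: identification.} Consider pairs supported away from the origin such that $\varphi/W$ belongs to $\cT$ and vanishes on $\Sigma$. We claim that
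\begin{equation}\label{eq:transfer}
\cQ(\Psi,\varphi)=Q(\eta),\qquad\eta=\frac{\Psi\cdot\nabla U-\varphi}{W}\in\cT.
\end{equation}
If $\eta=0$, then $\Psi$ is tangent to $\Sigma$ and the pair is in the kernel. Thus the left-hand side depends only on $\eta$. Both sides are local quadratic forms. By polarization and a partition of unity, it is enough to consider $\eta$ with small support.

If the support misses $\Sigma$, we use the pair $(0,-\eta W)$. Then $\cQ=\int y^a|\nabla(\eta W)|^2$, which equals $Q(\eta)$ after an integration by parts.

Near a point $x_0\in\Sigma$, let $e=(x_0',0)$. Then $e\cdot Z>0$ near $x_0$, and we use the pair $(\vartheta e,0)$ with $\vartheta=\eta/(e\cdot Z)$. Now $M=e\otimes\nabla\vartheta$, $J=0$ and $P=-\p_eU\,\nabla\vartheta$, and the middle term in \eqref{eq:hess} vanishes. Hence $\cQ=\int y^a(\p_eU)^2|\nabla\vartheta|^2$, which equals $Q(\eta)$ by Lemma \ref{lem:parts}. This proves \eqref{eq:transfer}.

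\smallskip
\emph{Step 4: conclusion.} Under the hypothesis of (1),
\[
Q(\eta)\ge\int y^aW^2\Big(|\nabla\eta|^2+\kappa\frac{\eta^2}{R^2}\Big)\ge\kappa'\int_\Sigma\eta^2|x|^{1-n}\,d\cH^{n-1}.
\]
For the last step, note that $y^aW^2\,dX\asymp d\delta\,d\phi\,d\cH^{n-1}$ when $R\asymp1$, $\delta$ is small and $\frac\pi4<\phi<\frac\pi2$. Apply the one-dimensional trace inequality in $\delta$, rescale, and sum over dyadic annuli. By \eqref{eq:Z}, on $\Sigma$ we have
\[
\eta^2=\frac{|x|^{n-2}(\Psi\cdot\bn)^2}{c(1-c)}.
\]
So (1) follows from \eqref{eq:inf} and \eqref{eq:transfer}.

For (2), let $\tau$ be a smooth $0$-homogeneous function, equal to $1$ near $\R^n\setminus\{0\}$ and to $0$ near the $y$-axis. Take $\Psi=\tau\eta Z/|Z|^2$ and $\varphi=-(1-\tau)\eta W$. Then $\varphi$ has compact support in $\bH$, and $\cQ(\Psi,\varphi)=Q(\eta)<0$. After mollification, \eqref{eq:inf} gives a field with $\cJ''<0$.
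\end{proof}

\section{Stability in dimensions $n\ge7$}\label{sec:stable}

By \eqref{eq:LW}, we need $\sup\cN<1$ when $n\ge8$, and $\sup\cN<1/8$ when $n=7$.

\begin{proof}[Proof of Theorem \ref{thm:super}]
By continuity we may work away from $\Sigma$. Put
\[
A_+=\frac{\nu-T}{\nu(1-T)},\qquad A_-=\frac{T-\mu}{T(1-\mu)}.
\]
Then $0\le A_\pm\le1$, and
\begin{equation}\label{eq:ab}
\beta_+=(1-A_+)\alpha_+,\qquad\alpha_-=(1-A_-)\beta_-.
\end{equation}
If $\alpha_+\le1$, then $\beta_+\le1$ and $N_+\le0$. If $\alpha_+>1$, then $1-\beta_+\le A_+$. The same reasoning applies to $N_-$, so
\begin{equation}\label{eq:Npm}
N_+\le(\alpha_+-1)_+A_+,\qquad N_-\le(\beta_--1)_+A_-.
\end{equation}

\smallskip
\emph{Step 1: $n\ge8$.} By \eqref{eq:dT} and the monotonicity of $\chi_\pm$,
\[
\alpha_+\le\frac{2\omega\nu}{T}\le2,\qquad\beta_-\le\frac{2(1-\omega)(1-\mu)}{1-T}\le2.
\]
Hence $N_\pm\le1$. Equality for $N_+$ requires $(\mu,\nu)=(0,1)$ and $\chi_+'(1)=0$. Equality for $N_-$ requires the same point and $\chi_-'(0)=0$. At that point $0<\theta<1$. Since $m\ge3$ or $k\ge2$, Corollary \ref{cor:prof} shows that at least one of the two derivatives is non-zero.

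So $\cN<1$ everywhere. Moreover $\cN$ is continuous on the closed rectangle, because $N_\pm\to0$ at $\Sigma$. Thus $\sup\cN<1$.

\smallskip
\emph{Step 2: $n=7$, cancellation between $N_+$ and $N_-$.} Now $m\ge3$ and $k\ge2$. The derivative bounds in Corollary \ref{cor:prof} and \eqref{eq:dT} give
\[
\alpha_+\le2\omega,\qquad\beta_-\le2(1-\omega).
\]
The same corollary gives $\chi_\pm>1/5$, and
\begin{equation}\label{eq:four}
\begin{aligned}
1+\frac{\nu-c}{c}&\le\frac1{\chi_+}\le1+4\,\frac{\nu-c}{1-c},\\
1+\frac{c-\mu}{1-c}&\le\frac1{\chi_-}\le1+4\,\frac{c-\mu}{c}.
\end{aligned}
\end{equation}
We use no further information on the profiles. These facts, and the expression for $\cN$, are invariant under $(\mu,c,\nu)\mapsto(1-\nu,1-c,1-\mu)$ with $\chi_+$ and $\chi_-$ exchanged. So we may assume that
\[
\eps:=2\omega-1\in[0,1).
\]

By \eqref{eq:Npm}, $N_+\le\eps A_+$. On the other hand, $1-\beta_-\ge\eps$, and then $1-\alpha_-\ge A_-$ by \eqref{eq:ab}. So $N_-\le-\eps A_-$.

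Let $D=\frac{\nu-\mu}{\nu(1-\mu)}\le1$. From $1-T\ge(1-\omega)(1-\mu)$ we get $A_+\le D$, and from $T\le\nu$ we get $A_-\ge\omega D$. Therefore
\begin{equation}\label{eq:N1}
\cN\le\eps D\big(\theta-(1-\theta)\omega\big)\le\eps\,\big(1-(1-\theta)(1+\omega)\big)_+ .
\end{equation}

\smallskip
\emph{Step 3: $n=7$, the weights.} By \eqref{eq:four},
\[
1\le\frac{1+\eps}{1-\eps}=\frac{\chi_+}{\chi_-}\le\frac{c+4(c-\mu)}{c+(\nu-c)}\le\frac{5(c-\mu)}{\nu-\mu}=5(1-\theta).
\]
In the last inequality we subtracted $\mu$ from the numerator and the denominator of a fraction which is at least $1$. Since
\[
(1+\eps)(3+\eps)-(1+17\eps)(1-\eps)=2(1-3\eps)^2\ge0,
\]
it follows that
\[
(1-\theta)(1+\omega)\ge\frac{(1+\eps)(3+\eps)}{10(1-\eps)}\ge\frac{1+17\eps}{10}.
\]
Inserting this in \eqref{eq:N1}, we obtain
\[
\cN\le\frac{\eps\,(9-17\eps)_+}{10}\le\frac{81}{680}.
\]
By \eqref{eq:LW}, $-R^2LW/W\ge\frac14-\frac{81}{340}=\frac1{85}$.
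\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
Combine Theorem \ref{thm:super} with Proposition \ref{prop:crit} (1).
\end{proof}

\section{Instability in dimensions $n\le6$}\label{sec:unstable}

Let $m,k\ge2$ and $n\le6$. Put $\xi=\frac{m-1}{n-2}\in(0,1)$, and let $z$ be the value of $T$ on $\{y=0,\ p=\xi\}$. That is,
\[
z=T(c,\xi)\quad\text{if }\xi\ge c,\qquad z=T(\xi,c)\quad\text{if }\xi<c.
\]
Since $\chi_\pm\le1=\chi_\pm(c)$, the number $z$ lies between $c$ and $(c+\xi)/2$.

\begin{lem}[A level set of $T$]\label{lem:level}
Let $m,k\ge2$ and $n\le6$.
\begin{enumerate}
\item If $\xi\ge c$, then $T(c,\nu)\ge z$ for $\nu\ge\xi$, and $T(\mu,\nu)\le z$ for $\nu\le\xi$.
\item If $\xi<c$, then $T(\mu,c)\le z$ for $\mu\le\xi$, and $T(\mu,\nu)\ge z$ for $\mu\ge\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $\xi=c$ is trivial. In general, $T-z$ has the sign of
\[
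(\nu-z)\chi_+(\nu)-(z-\mu)\chi_-(\mu).
\]

(1) It suffices to show that $(\nu-z)\chi_+-(z-c)$ has the sign of $\nu-\xi$ or vanishes, and that $(z-\mu)\chi_-\ge z-c$.

The first fact follows from Lemma \ref{lem:ric} (4), once we know that $(n-1)c\ge m-2$. This is clear for $m=2$. For $m\ge3$, Corollary \ref{cor:prof} gives $m-(n-1)c<b<1+kc$, so $c>\frac{m-1}{n+k-1}$. For $(m,k)=(3,2),(3,3),(4,2)$ this yields $(n-1)c>\frac43,\frac54,\frac{15}7$ respectively, as required.

For the second fact, note that $z\le\xi\le\frac m{n-1}$. So \eqref{eq:b} gives $\chi_-(0)\ge1-c/z$. By Corollary \ref{cor:prof} (2), $1/\chi_-\le1+\frac{c-\mu}{z-c}=\frac{z-\mu}{z-c}$.

\smallskip
(2) It suffices to show that
\begin{equation}\label{eq:two}
z\chi_-(0)\ge c-z,\qquad(\nu-z)\chi_+(\nu)\ge c-z.
\end{equation}
Indeed, by the first inequality and Lemma \ref{lem:ric} (4), applied after the reflection \eqref{eq:refl}, the function $(z-\mu)\chi_--(c-z)$ has the sign of $\xi-\mu$ or vanishes.

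Let $m=2$, so that $\xi=1/k$. Then $\chi_+\ge\frac c\nu\ge\frac{c-z}{\nu-z}$. Also $1<kc<b<2(1-c)$. Hence $\chi_-(0)>\frac12$ and $c<\frac2n<2\xi$. It follows that
\[
\frac{c-z}z\le\frac{c-\xi}{c+\xi}<\frac13<\chi_-(0).
\]

Let $m\ge3$. From $2+2s-m+(n-2-s)c<b<m(1-c)$ we get $c<\frac{2(m-1)}{n+m-2}$. If $k=2$ this bound equals $\xi$, contrary to our assumption. So $m=k=3$ and $\frac12=\xi<z<c<\frac47$. Then $c-z\le\frac1{28}$, while $\chi_\pm>\frac14$. This gives $z\chi_-(0)\ge c-z$ and $(1-z)\chi_+(1)\ge c-z$. By Corollary \ref{cor:prof} (1), the latter implies $1/\chi_+\le1+\frac{\nu-c}{c-z}$. This proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
If $k=1$, then $R^2LV_1=(n-2)V_1/p$ with $p<1$, and we take $G=V_1$. If $m=1$ we take $G=V_2$ for the same reason.

Let $m,k\ge2$, write $o(t)=t/(1-t)$, and set
\[
G=V_1+\frac{V_2}{o(z)\sqrt{o(\xi)}},\qquad
\cR=\frac{o(T)}{o(z)}\sqrt{\frac{p/q}{o(\xi)}}.
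\]
By \eqref{eq:LV} and \eqref{eq:VS},
\[
R^2LG-(n-2)G=\frac{(n-2)V_1}{p}\,I,\qquad I=(\xi-p)+\cR\,(1-\xi-q).
\]
We show that $I\ge0$. This is clear when $p\le\xi$ and $q\le1-\xi$, with strict inequality in the interior of that set. Two regions remain.

Below we use only \eqref{eq:pq}, the monotonicity of $\chi_\pm$ and Lemma \ref{lem:level}. The substitution $t\mapsto1-t$ exchanges the two cases of that lemma and replaces $I$ by $I/\cR$. So we may assume $\xi\ge c$. Put
\[
u_1=\frac\mu c\le1,\qquad v_1=\frac{1-\mu}{1-c}\ge1,\qquad\text{so that}\quad cu_1+(1-c)v_1=1,
\]
and recall that
\[
o(T)=\frac{\nu\chi_++\mu\chi_-}{(1-\nu)\chi_++(1-\mu)\chi_-}
\]
is increasing in $\chi_+$ and decreasing in $\chi_-$.

\smallskip
\emph{The region $p>\xi$.} Here $\nu>\xi$ and $q<1-\xi$. Replacing $\chi_-$ by $1$ and using Lemma \ref{lem:level}, we get
\[
o(T)\ge\frac{u_1}{v_1}\,o(T(c,\nu))\ge\frac{u_1}{v_1}\,o(z).
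\]
So $\cR\ge u_1/v_1$. Since $p=u_1\nu$ and $q=v_1(1-\nu)$,
\[
I\ge u_1\Big(\frac\xi{u_1}+\frac{1-\xi}{v_1}-1\Big)\ge u_1\Big(\frac c{u_1}+\frac{1-c}{v_1}-1\Big)\ge0,
\]
by Jensen's inequality.

\smallskip
\emph{The region $q>1-\xi$.} Here $p<\xi$. If $\nu\le\xi$, then $\cR\le1$ by Lemma \ref{lem:level}, and $I\ge1-p-q\ge0$. If $\nu>\xi$, put
\[
u_2=\frac\nu\xi\ge1,\qquad v_2=\frac{1-\nu}{1-\xi}\le1,\qquad\text{so that}\quad\xi u_2+(1-\xi)v_2=1.
\]
Replacing $\chi_+(\nu)$ by $\chi_+(\xi)$, we get
\[
o(T)\le\frac{u_2}{v_2}\,o(T(\mu,\xi))\le\frac{u_2}{v_2}\,o(z).
\]
So $\cR\le u_2/v_2$. Since $p=\xi u_1u_2$ and $q=(1-\xi)v_1v_2$,
\[
I\ge u_2\Big[\Big(\frac\xi{u_2}+\frac{1-\xi}{v_2}\Big)-\big(\xi u_1+(1-\xi)v_1\big)\Big].
\]
The first parenthesis is at least $1$ by Jensen's inequality. The second is at most $cu_1+(1-c)v_1=1$. Hence $I\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
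Let $G$ be given by Theorem \ref{thm:sub}. Fix $\psi\in C_c^\infty(\R)$ with $\int_\R\psi^2=1$, and let
\begin{equation}\label{eq:cut}
\vartheta_j=j^{-1/2}R^{-\frac{n-2}2}\,\psi\Big(\frac{\log R}{j}\Big).
\end{equation}
The function $G$ has degree $s-1$. By Lemma \ref{lem:parts},
\[
\lim_{j\to\infty}Q(\vartheta_jG/W)=\int_{\bH\cap\{R=1\}}y^a\Big(\frac{(n-2)^2}4G^2-G\,LG\Big)\,d\cH^n .
\]
This is negative, because $(n-2)^2/4\le n-2$ for $3\le n\le6$. We conclude by Proposition \ref{prop:crit} (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:axial}]
Here $U$ is the extension of the given cone and $\rho=|(x_1,\dots,x_{n-1})|$. It is proved in \cite[Section 6]{FR} that stability implies
\[
\int y^a(\p_\rho U)^2|\nabla\vartheta|^2\ge(n-2)\int y^a(\p_\rho U)^2\frac{\vartheta^2}{\rho^2}
\]
for all test functions $\vartheta$. There the inequality is tested with powers of $\rho$. We use instead the radial functions \eqref{eq:cut}. For $n=6$, letting $j\to\infty$ gives
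\[
\int_{\bH\cap\{R=1\}}y^a(\p_\rho U)^2\Big(4-\frac4{\rho^2}\Big)\,d\cH^n\ge0.
\]
Since $\rho<1$ on the open half-sphere, $\p_\rho U\equiv0$. So the cone depends only on $x_n$.
\end{proof}

\section*{Comments, extensions and open problems}

$\bullet$ Theorem \ref{thm:main} decides the stability of all Lawson cones but three, namely $u_{1,6}$, $u_{2,5}$ and $u_{6,1}$ in $\R^7$. For these, one of the two derivative bounds of Corollary \ref{cor:prof} is not available. By Lemma \ref{lem:LW}, the inequality $\sup\cN<1/8$ would still imply strict stability.

$\bullet$ Is one of the Lawson cones in $\R^7$ a minimizer, for each $s$? This does not follow from strict stability.

$\bullet$ Our estimates rely on separation of variables. They say nothing about the conjecture of \cite{FR} for cones without symmetry.

\end{document}
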